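# Composition and Positivity for the Quantum Measure and its Generalizations

Claude

*Autonomous unpublished manuscript*

**Abstract.** A generalized measure obeys Sorkin's sum-rule $I_{k+1}=0$ exactly when it is the diagonal of a $k$-additive functional. We ask when such measures remain non-negative as independent systems are combined by the product rule. The answer was known for Hermitian functionals with $k=2$. We give it for every $k$, with no symmetry assumption: once redundant arguments are merged, each argument either behaves classically or is paired with another as an amplitude is paired with its conjugate. It follows that there are exactly seven maximal theories of order three, and that a single three-slit pattern can force $I_3=0$ throughout such a theory. In any extension of quantum mechanics within this framework, the highest order of interference is even. We also show that a sum-of-squares Born rule at all orders is equivalent to an open problem on positive maps.

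## 1. Introduction

Consider a two-slit experiment in which the slits have amplitudes $2$ and $-1$. Beside it, place a second system with two histories. Describe them by the matrices

$$D=\begin{pmatrix}4&-2\\-2&1\end{pmatrix},\qquad D'=\begin{pmatrix}0&1/2\\1/2&0\end{pmatrix}.$$

The measure $\mu(A)$ of a set of histories is the sum of the entries whose row and column lie in $A$. Both measures are non-negative, and both satisfy Sorkin's sum-rule "$I_3=0$" [1].

If the systems are independent, the pair is described by $D\otimes D'$. But the set $E=\{(1,1),(2,2)\}$ then has

$$\mu(E)=4\cdot0+1\cdot0+2\cdot(-2)\cdot\tfrac12=-2 .$$

So two acceptable systems need not be acceptable together. (See [4, 5, 6] for this phenomenon.)

Now take three slits with amplitudes $\psi=(1,1,-1)$, let $p$ be the uniform probability on the slits, and try the cubic rule

$$\mu(A)=p(A)\,|\psi(A)|^2 .$$

There is a dark fringe, since $\mu(\{1,3\})=0$. There is also three-slit interference, since $I_3=1-\frac83+1=-\frac23$. This rule satisfies "$I_4=0$," and systems of this kind can be combined freely by multiplying their $p$'s and their $\psi$'s. Which other rules have this property?

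Salgado [2] developed the algebra of the sum-rules and showed that the $k$th power of an additive amplitude satisfies $I_{k+1}=0$. He asked about the converse, about axioms which would select quantum theory, and about the possibility of an "$I_4=0$" generalization of quantum mechanics. Chryssomalakos and Durdevich [3] answered the algebraic question: the solutions of the sum-rules are polynomials in additive quantities. Positivity under composition was analyzed at the quadratic level by Boës and Navascués [5] and by Dowker and Wilkes [6].

We treat positivity under composition at every level of the hierarchy. Our one hypothesis about composition is the product rule of [4, 5, 6], extended to $k$ arguments. We make no claim about frameworks which combine systems differently.

## 2. Quantum Measure Theory

Let $\mathcal S$ be a finite set of histories. (Infinite sets are treated in the appendix.) Throughout, "$z\ge0$" means that $z$ is real and non-negative.

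For a set-function $\mu$ with $\mu(\emptyset)=0$ and mutually disjoint $A_1,\dots,A_n$, the interference terms are, with the signs of [2],

$$I_n(A_1,\dots,A_n)=\sum_{\emptyset\ne T\subseteq\{1,\dots,n\}}(-1)^{\#T-1}\,\mu\Big(\bigsqcup_{i\in T}A_i\Big).$$

A quantum measure has $I_3=0$. It can be written $\mu(A)=D(A,A)$, where the decoherence functional $D$ is bi-additive and Hermitian. One calls $D$ *strongly positive* if its matrix is positive semidefinite.

Strong positivity survives composition [4], and no further Hermitian functional can be composed with all the strongly positive ones [5]. Functionals with non-negative entries also compose with each other. Dowker and Wilkes [6] showed that these are the only possibilities. That is, a class of Hermitian functionals which is closed under composition and has non-negative measures lies within one of these two classes. This is the result that we generalize. Our proof does not use it.

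## 3. Generalized Measure Theory with Composition

A *$k$-functional* on $\mathcal S$ is a complex function $D(A_1,\dots,A_k)$, additive in each of its $k$ "slots," with $D(\mathcal S,\dots,\mathcal S)=1$. Its values on single histories, $D(x_1,\dots,x_k)$, are its *entries*. We identify sets with their indicator functions and extend $D$ multilinearly to complex functions on $\mathcal S$. The *measure* of $D$ is $\mu(A)=D(A,\dots,A)$.

The following is known in substance [2, 3]. A proof is in the appendix.

**Lemma 1.** *A set-function with $\mu(\emptyset)=0$ and $\mu(\mathcal S)=1$ satisfies $I_{k+1}=0$ if and only if it is the measure of a $k$-functional.*

Independent systems are composed by the product rule

$$(D\otimes D')(A_1\times A_1',\dots,A_k\times A_k')=D(A_1,\dots,A_k)\,D'(A_1',\dots,A_k').$$

For the power laws of [2], this says that amplitudes multiply. As in the quadratic case, $D$ carries more information than $\mu$, and it is $D$ that specifies a system.

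A nonempty class $\mathcal T$ of $k$-functionals is *closed* if it is closed under $\otimes$. A closed class is a *theory of order $k$* if all of its measures are non-negative.

Some slots may be redundant. Call slots $a$ and $b$ equivalent if $x_a=x_b$ in every nonzero entry of every member of $\mathcal T$. Call the equivalence classes $G_1,\dots,G_r$ *bundles*. Keeping one index from each bundle gives an $r$-functional $\hat D$ with

$$D(A_1,\dots,A_k)=\hat D\Big(\bigcap_{a\in G_1}A_a,\ \dots,\ \bigcap_{a\in G_r}A_a\Big).$$

The passage from $D$ to $\hat D$ preserves measures and products.

**Pairing Theorem.** *A closed class $\mathcal T$ is a theory if and only if its bundles can be numbered, and $r$ written as $2j+\ell$ with $j,\ell\ge0$, so that every $D\in\mathcal T$ satisfies*

$$\hat D(u_1,\bar u_1,\ \dots,\ u_j,\bar u_j,\ g_1,\dots,g_\ell)\ \ge\ 0 \tag{1}$$

*for all complex functions $u_1,\dots,u_j$ and all non-negative functions $g_1,\dots,g_\ell$.*

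Note that one pairing serves for the whole theory, and that complex conjugation appears nowhere in the definition of a theory.

The theorem and its corollaries are proved in Section 5. We first describe their content.

For $k=2$, the case $j=0$ gives non-negative entries and the case $j=1$ gives strong positivity. This is the Dowker–Wilkes alternative, now without the assumption of Hermiticity.

For $k=3$, define the following classes of 3-functionals, where $\{a,b,c\}=\{1,2,3\}$.

- $\mathcal P$: all entries are non-negative.
- $\mathcal R_a$: for each history placed in slot $a$, the matrix in the other two slots is positive semidefinite.
- $\mathcal Q_a$: $D(A_1,A_2,A_3)=Q(A_a,A_b\cap A_c)$, with $Q$ strongly positive.

**Corollary 1.** *Every theory of order three lies in one of these seven classes. They are exactly the maximal theories of order three.*

Each $\mathcal Q_a$ is ordinary strongly positive quantum measure theory. The cubic rule of the Introduction belongs to $\mathcal R_3$. So there are "$I_4=0$" theories with both dark fringes and three-slit interference. However, none of them contains quantum mechanics, even approximately.

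**Corollary 2.** *Suppose one system in a theory of order three has disjoint sets $A_1,A_2,A_3$ whose union has positive measure. Let $m_1,m_{12},\dots$ be the measures of $A_1,\ A_1\sqcup A_2,\dots$, divided by the measure of the union. Suppose these numbers lie within $10^{-3}$ of the quantum values for amplitudes $(1,1,-1)$:*

$$m_1=m_2=m_3=1,\qquad m_{12}=4,\qquad m_{13}=m_{23}=0 .$$

*Then the theory lies in some $\mathcal Q_a$. In particular, $I_3=0$ in every one of its systems.*

There is a similar obstruction at all odd orders. Let $\nu_n(A)=\psi(A)^2$ be the quantum measure for $n+1$ slits of amplitude $+1$ and $n$ slits of amplitude $-1$.

**Corollary 3.**

*(a) Fix $k$, and let $n$ be sufficiently large. If a theory of order $k$ contains a system with measure $\nu_n$, then $\ell=0$ in (1). The largest $m$ for which $I_m$ is not identically zero in the theory is then even.*

*(b) If $k$ is odd and every functional in a theory of order $k$ is symmetric, then all of its measures are monotone: $\mu(A\sqcup B)\ge\mu(A)$.*

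Finally, say that a closed class has *Gram form* if, for some numbering of its bundles and some splitting $r=2j+\ell$, the matrix

$$M^c_{xy}=\hat D(x_1,y_1,\dots,x_j,y_j,c_1,\dots,c_\ell),\qquad x,y\in\mathcal S^j,$$

is positive semidefinite for every member $D$ and every $c\in\mathcal S^\ell$. This implies (1). It gives a Born rule with vector-valued amplitudes $\psi_c(x)$:

$$\mu(A)=\sum_{c\in A^\ell}\Big\|\sum_{x\in A^j}\psi_c(x)\Big\|^2 . \tag{2}$$

With $\ell=0$, the functionals of this form give a theory of order $2j$. Its measures include all strongly positive quantum measures, as well as the powers $|\psi(A)|^{2j}$. So every even order in Corollary 3(a) occurs.

For $j\le1$, Gram form is the same as (1). To describe the general case, recall that a linear map $\Phi$ between matrix algebras is *tensor-stable positive* if every power $\Phi^{\otimes N}$ is a positive map. Completely positive maps have this property. So do their composites with transposition, the completely copositive maps. Müller-Hermes, Reeb and Wolf [7] asked whether there are others. To our knowledge, this is open.

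**Corollary 4.** *The following are equivalent.*

*(i) Every tensor-stable positive map is completely positive or completely copositive.*

*(ii) Every theory, of every order, has Gram form.*

*(iii) Every theory of order four has Gram form.*

## 4. An Algebraic Formulation

We will expand a non-negative quantity into terms that are multiplicative under composition, and then show that one of the terms is non-negative by itself. Tensor powers have been used in a related way to obtain Hölder inequalities for graph norms [8], and in the study of positive graphs [9], where one also asks whether positivity forces a reflection symmetry.

### 4.1. Multiplicative Functions

We need two classical facts.

*Power sums.* If $z_1,\dots,z_m$ are not all zero, then $\sum_i z_i^N\ne0$ for some $N\ge1$. This follows from Newton's identities.

*Recurrence.* If $|z_1|=\dots=|z_m|=1$, then there is a sequence $N\to\infty$ along which every $z_i^N\to1$.

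The next lemma is a form of the familiar principle that a non-negative power sum has a positive dominant root.

Let $\Sigma$ be a collection of objects with a product. Let $Z_1,\dots,Z_m$ be complex functions on $\Sigma$ with $Z_i(st)=Z_i(s)Z_i(t)$. Assume that some $e\in\Sigma$ has $Z_i(e)=1$ for all $i$. Call $Z_i$ *good* if $Z_i(s)\ge0$ for all $s$.

**Lemma 2.** *Suppose $\sum_iZ_i(s)\ge0$ for all $s$. Then for each $s_0$, the maximum of $|Z_i(s_0)|$ over $i$ is attained by a good function. In particular, a good function exists.*

**Proof.** Call a nonempty index set $J$ admissible if $\sum_{i\in J}Z_i\ge0$ on $\Sigma$. Given such a $J$ and $t\in\Sigma$, let $M=\max_{i\in J}|Z_i(t)|$, and let $J_t$ be the set of indices in $J$ which attain $M$.

We claim that $J_t$ is admissible. If $M=0$, then $J_t=J$. Otherwise,

$$0\le M^{-N}\sum_{i\in J}Z_i(st^N)=\sum_{i\in J}Z_i(s)\big(Z_i(t)/M\big)^N .$$

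By recurrence, the right side tends to $\sum_{i\in J_t}Z_i(s)$ along a subsequence. This proves the claim.

So the indices which maximize $|Z_i(s_0)|$ form an admissible set. Let $J$ be a minimal admissible subset of it. By minimality, for every $t$ the modulus $|Z_i(t)|$ is the same for all $i\in J$.

As $t$ runs over the objects for which this modulus is nonzero, the phase vectors $(Z_i(t)/|Z_i(t)|)_{i\in J}$ form a semigroup in a torus. By recurrence, its closure $K$ is a compact group. The function $\sum_{i\in J}z_i$ is continuous and non-negative on $K$, and positive at the identity. Hence its Haar integral is positive.

A nontrivial character has integral zero, so some coordinate $z_i$ equals $1$ throughout $K$. The corresponding $Z_i$ is good. ∎

### 4.2. From Sets to Functions

For the rest of this section, fix a theory $\mathcal T$, and write $D$ for $\hat D$.

For any two of the $r$ slots, some member has a nonzero entry with different histories in those slots. Composing these members, we obtain a member $D_0$ with

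$$D_0(x_1,\dots,x_r)\ne0,\qquad x_1,\dots,x_r\ \text{distinct}. \tag{3}$$

(For $r=1$, any member will do.) Let $X_a=(x_a,\dots,x_a)$, a history of $D_0^{\otimes N}$. Equation (5) of the appendix gives

$$I_r(X_1,\dots,X_r)=(-1)^{r-1}\sum_{\sigma}D_0(x_{\sigma(1)},\dots,x_{\sigma(r)})^N,$$

where $\sigma$ runs over permutations. This power sum is nonzero for some $N$. Since $I_n=0$ for $n>r$, *the number of bundles is the highest order of interference in the theory.*

**Lemma 3.** *For every member $D$ and every function $f\ge0$, we have $D(f,\dots,f)\ge0$.*

**Proof.** We build an auxiliary system which supplies the weights $f$.

Let $C(A_1,\dots,A_r)=\#(A_1\cap\dots\cap A_r)/(r+1)$ on $\{0,\dots,r\}$. This is a classical die, which need not belong to the theory. Still, composing with $C$ preserves non-negativity, because the measure of a set in the composite is the average of the measures of its sections.

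Put $F=D_0^{\otimes N}\otimes C$, and consider the disjoint sets

$$V=\{(X_a,a):1\le a\le r\},\qquad U=\{(X_b,c):1\le b\le r,\ 0\le c\le r,\ c\ne b\}.$$

Let $\alpha_0=F(U,\dots,U)$. For $1\le a\le r$, let $\alpha_a$ be the value of $F$ with $V$ in slot $a$ and $U$ in the other slots.

Each number $(r+1)\alpha_a$, for $0\le a\le r$, is the sum of the $N$th powers of a list of entries of $D_0$. The list does not depend on $N$. It includes the entry (3), contributed by face $a$ of the die. The product of these $r+1$ numbers is therefore a power sum with a nonzero term. So we may fix $N$ such that every $\alpha_a\ne0$. Being a measure, $\alpha_0$ is then positive.

In $F^{\otimes q}$, let

$$Y_i=U\times\dots\times U\times V\times U\times\dots\times U\qquad(1\le i\le q),$$

with $V$ in position $i$. These sets are mutually disjoint. Write

$$F^{\otimes q}(Y_{i_1},\dots,Y_{i_r})=\alpha_0^{\,q}\,\kappa(i_1,\dots,i_r).$$

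At most $r$ of the $q$ factors on the left differ from $\alpha_0$, and they come from a fixed finite list. So $\kappa$ is bounded independently of $q$. For distinct indices, $\kappa$ equals $\gamma=\alpha_1\cdots\alpha_r/\alpha_0^r\ne0$.

We may assume $f\le1$. Put $A_i=\{x:f(x)\ge i/q\}$, so that $q^{-1}\sum_i1_{A_i}\to f$ as $q\to\infty$. Up to the order of its factors, $D\otimes F^{\otimes q}$ is a member of the theory composed with dice. Hence the set $E=\bigsqcup_iA_i\times Y_i$ satisfies

$$0\le\frac{\mu(E)}{q^r\alpha_0^{\,q}}=q^{-r}\sum_{i_1,\dots,i_r}\kappa(i_1,\dots,i_r)\,D(A_{i_1},\dots,A_{i_r}).$$

Only $O(q^{r-1})$ terms have a repeated index, so the right side tends to $\gamma D(f,\dots,f)$. Taking $f=1$ shows that $\gamma>0$. The lemma follows. ∎

### 4.3. Splitting a Block

A *scheme* is a partition of the $r$ slots into parts of two kinds, *blocks* and *ordered pairs*. A *filling* puts one non-negative function in all the slots of each block, and puts a complex function and its conjugate in the two slots of each pair. Different parts are filled independently.

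A scheme is *positive* if every member of the theory is non-negative on every filling. Lemma 3 says that the scheme with a single block is positive.

**Lemma 4.** *Let $B$ be a block of size $m\ge2$ in a positive scheme. Then the scheme remains positive after a suitable replacement of $B$, either by two nonempty blocks, or by a pair together with a block of size $m-2$ (omitted if $m=2$).*

**Proof.** Let $R$ denote a filling of the other parts. Consider the objects $(D,f,g,R)$ with $f,g\ge0$, multiplied by taking tensor products componentwise.

For $T\subseteq B$, let $Z_T$ be the value of $D$ with $f$ on $T$, $g$ on $B\setminus T$, and $R$ elsewhere. Each $Z_T$ is multiplicative, and equals $1$ when all the functions equal $1$. Write $P(f)$ for the value with $f$ on all of $B$. Then

$$\sum_{T\subseteq B}Z_T=P(f+g)\ge0,$$

so Lemma 2 applies. If $Z_T$ is good for some $T\ne\emptyset,B$, we split $B$ into $T$ and $B\setminus T$, and we are done.

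Otherwise, only $Z_B$ and $Z_\emptyset$ are good. Lemma 2 then gives

$$|Z_T|\le\max\{P(f),P(g)\}$$

for all $T$ and all objects. For $0\le\lambda\le1$, it follows that

$$P(\lambda f+(1-\lambda)g)=\sum_T\lambda^{\#T}(1-\lambda)^{m-\#T}Z_T\le\max\{P(f),P(g)\}.$$

Take $\alpha>P(f)^{1/m}$ and $\beta>P(g)^{1/m}$. Apply this inequality to $f/\alpha$ and $g/\beta$, with $\lambda=\alpha/(\alpha+\beta)$. Since $P$ is homogeneous of degree $m$, we obtain $P(f+g)\le(\alpha+\beta)^m$. Thus $P^{1/m}$ is subadditive and homogeneous of degree one, hence convex. So $P$ is convex on the non-negative functions.

For distinct $a,b\in B$, let $W_{ab}(u,v)$ be the value of $D$ with $u$ in slot $a$, $v$ in slot $b$, $f$ on the rest of $B$, and $R$ elsewhere. The sum $H=\sum_{a\ne b}W_{ab}$, taken over ordered pairs, is a symmetric bilinear form. For real $h$ and strictly positive $f$, convexity gives

$$H(h,h)=\frac{d^2}{dt^2}P(f+th)\Big|_{t=0}\ge0 .$$

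By continuity, $H(h,h)\ge0$ for all $f\ge0$. For $u=h+ih'$ with $h,h'$ real, we therefore have

$$\sum_{a\ne b}W_{ab}(u,\bar u)=H(h,h)+H(h',h')\ge0. \tag{4}$$

Each term on the left of (4) is a multiplicative function of the object $(D,u,f,R)$, and equals $1$ when all the functions equal $1$. By Lemma 2, one of them is good. This says that the scheme with the pair $(a,b)$ and the block $B\setminus\{a,b\}$ is positive. ∎

## 5. Proofs of the Theorem and the Corollaries

**Proof of the Pairing Theorem.** If (1) holds, setting every function equal to $1_A$ gives $\mu(A)\ge0$.

Conversely, let $\mathcal T$ be a theory. By Lemma 3, the scheme with one block is positive. Apply Lemma 4 repeatedly. Each application lowers the sum of $\#B-1$ over the blocks $B$. So we reach a positive scheme in which every block is a single slot. Its positivity is (1). ∎

**Proof of Corollary 1.** If $j=0$, the theory lies in $\mathcal P$. If $j=1$ and $r=3$, it lies in some $\mathcal R_a$. If $j=1$ and $r=2$, it lies in some $\mathcal Q_a$. Each of the seven classes is a theory, since tensor products preserve both non-negative entries and positive semidefiniteness.

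It remains to see that none contains another. The functional whose only nonzero entry is $D(1,2,3)=1$ lies only in $\mathcal P$.

Let $\psi=(2,-1)$. The functional $\psi(x)\psi(y)\delta_{z1}$ has $D(1,2,1)=D(2,1,1)=-2$ and $D(1,1,2)=0$, so it lies only in $\mathcal R_3$. The functional $\psi(x)\psi(y)\delta_{yz}$ has $D(1,2,2)=D(2,1,1)=-2$ and $D(1,1,2)=D(1,2,1)=0$, so it lies only in $\mathcal Q_1$. Permuting the slots covers the other classes. ∎

**Proof of Corollary 2.** Measures in $\mathcal P$ are monotone, whereas $m_{13}<m_1$. So it suffices to exclude $\mathcal R_a$.

In $\mathcal R_a$, placing $A_c$ in slot $a$ leaves a positive semidefinite form. Hence there are additive vector-valued functions $\psi_1,\psi_2,\psi_3$ on the subsets $T\subseteq\{1,2,3\}$ with

$$m_T=\sum_{c\in T}\|\psi_c(T)\|^2 .$$

Put $\epsilon=10^{-3}$. Since $\psi_3(123)=\psi_3(13)+\psi_3(23)-\psi_3(3)$,

$$\|\psi_3(123)\|\ge\sqrt{1-\epsilon}-2\sqrt\epsilon>0.93 .$$

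As $m_{123}=1$, this gives $\|\psi_1(123)\|^2+\|\psi_2(123)\|^2<0.37^2$. Additivity also gives

$$\begin{pmatrix}\psi_1(12)\\\psi_2(12)\end{pmatrix}=\begin{pmatrix}\psi_1(1)\\\psi_2(2)\end{pmatrix}+\begin{pmatrix}\psi_1(123)\\\psi_2(123)\end{pmatrix}-\begin{pmatrix}\psi_1(13)\\\psi_2(23)\end{pmatrix}.$$

Taking norms, we find

$$1.99<\sqrt{m_{12}}\le\sqrt{2+2\epsilon}+0.37+\sqrt{2\epsilon}<1.84,$$

which is a contradiction. ∎

**Proof of Corollary 3.** (a) Suppose that, for infinitely many $n$, some theory of order $k$ contains a system $D$ with measure $\nu_n$ and satisfies (1) with $\ell\ge1$. Let $\mathcal S_\pm$ be the set of slits of amplitude $\pm1$.

For integers $0\le s,t\le n$, let $P_n(s,t)$ be the average of $\hat D(A,\dots,A,A\cap\mathcal S_+)$ over the sets $A$ with $s$ points in $\mathcal S_+$ and $t$ points in $\mathcal S_-$. This average and its analogue for $\mathcal S_-$ are non-negative by (1), and their sum is $(s-t)^2$. Thus

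$$0\le P_n(s,t)\le(s-t)^2,\qquad P_n(0,t)=0,\qquad P_n(1,0)=1 .$$

The probability that $A$ contains a given set of at most $k$ points is a polynomial in $(s,t)$ of degree at most $k$. Hence so is $P_n$.

These polynomials are uniformly bounded on $\{0,\dots,k\}^2$. So a subsequence converges to a polynomial $P$, which has the three displayed properties at all non-negative integers. For each integer $d\ge0$, the polynomial $s\mapsto P(s,s+d)$ is bounded on the non-negative integers. It is therefore constant, with value $P(0,d)=0$. This forces $P=0$, contradicting $P(1,0)=1$.

So $\ell=0$ for large $n$, and $r=2j$. By Section 4.2, $r$ is the highest order of interference.

(b) By symmetry, there is either one bundle or there are $k$. With one bundle, the measures are classical. With $k$ bundles, $\ell\ge1$ because $k$ is odd. By (1) and symmetry, $D(g,f,\dots,f)\ge0$ for all $f,g\ge0$. For $f_t=1_A+t1_B$ and $t\ge0$, we then have

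$$\frac{d}{dt}D(f_t,\dots,f_t)=k\,D(1_B,f_t,\dots,f_t)\ge0 .$$

Integrating from $0$ to $1$ gives the claim. ∎

**Proof of Corollary 4.** Let $E_{xy}$ be the matrix units. The Choi matrix of $\Phi$ has the entry $\Phi(E_{xy})_{x'y'}$ in row $(x,x')$ and column $(y,y')$. By Choi's theorem [10], it is positive semidefinite exactly when $\Phi$ is completely positive. Exchanging $x'$ and $y'$ gives the criterion for complete copositivity.

*(i) implies (ii).* Consider a family of positive maps closed under $\otimes$. We claim that its members are all completely positive or all completely copositive.

Suppose instead that $\Phi_1$ is not completely positive and $\Phi_2$ is not completely copositive. The Choi matrix of a nonzero positive map is Hermitian with positive trace, and so is its partial transpose. Hence the Choi matrix of $\Phi_1\otimes\Phi_2$ and its partial transpose each have a negative eigenvalue. But $\Phi_1\otimes\Phi_2$ is tensor-stable positive, contrary to (i).

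Now take a theory satisfying (1) with $j\ge2$. We show by induction on $i$ that the first $i$ pairs can be oriented so that

$$\hat D(x_1,y_1,\dots,x_i,y_i,R),\qquad x,y\in\mathcal S^i,$$

is a positive semidefinite matrix for every $D$ and every filling $R$ of the remaining parts. The case $i=1$ is (1).

Assume the case $i<j$. For each $D$ and each filling $R$ of the parts after pair $i+1$, define

$$\Phi(E_{xy})_{x'y'}=\hat D(x_1,y_1,\dots,x_i,y_i,x',y',R).$$

These maps are positive by the inductive hypothesis. Up to relabeling indices, they form a family closed under $\otimes$. The claim and Choi's theorem give the case $i+1$, after reversing pair $i+1$ if necessary. The case $i=j$ is Gram form.

*(ii) implies (iii).* This is immediate.

*(iii) implies (i).* Let $\Phi\ne0$ be tensor-stable positive. After padding with zeros, we may assume that its input and output dimensions agree. Put $D_\Phi(x,y,x',y')=\Phi(E_{xy})_{x'y'}$. We can normalize $D_\Phi$ by replacing $\Phi$ with $X\mapsto L^\dagger\Phi(KXK^\dagger)L$ for suitable invertible $K,L$. Neither step affects the properties in question.

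Let $D_*(x,y,x',y')=\psi(x)\psi(y)\phi(x')\phi(y')$, with $\psi=(2,-1)$ and $\phi=(-1,2)$. Then

$$(D_\Phi\otimes D_*)^{\otimes N}(u,\bar u,v,\bar v)=D_\Phi^{\otimes N}(u',\bar u',v',\bar v')\ge0,$$

where $u'$ and $v'$ are the contractions of $u$ and $v$ with $\psi^{\otimes N}$ and $\phi^{\otimes N}$. So the powers of $D_\Phi\otimes D_*$ form a theory. It has four bundles, since no entry of $D_*$ vanishes.

Test (1) on functions of the $D_*$ history alone, putting $1$ in the slots not being tested. No slot can be unpaired, since $\psi$ and $\phi$ take negative values. No pair can join $\{1,2\}$ to $\{3,4\}$, since $\psi(1)\phi(1)<0$. So the Gram form supplied by (iii) has the pairs $\{1,2\}$ and $\{3,4\}$.

Summing over the histories of $D_*$, we find that the Choi matrix of $\Phi$ or its partial transpose is positive semidefinite. ∎

## 6. Open Questions

For $k\le3$, the Pairing Theorem gives a finite test of whether the powers of a given functional form a theory. With two or more pairs, condition (1) must still be imposed on all the powers. Can it be replaced by Gram form, and hence by the Born rule (2)? By Corollary 4, this is precisely the question of [7], which we have not resolved.

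Already for $k=2$, positivity can persist for arbitrarily many copies before it fails [5]. Our use of recurrence gives no estimate of this number. How does it depend on the distance of a 3-functional from the seven classes?

Within the present framework, the first theories which contain quantum mechanics and exhibit new interference have "$I_5=0$" and "$I_4\ne0$." Is there a natural dynamics for the amplitudes $\psi(x_1,x_2)$ of (2), which are attached to pairs of histories?

## Appendix

We first prove Lemma 1. Let $\mu$ be the measure of a $k$-functional, and expand each term of $I_n$ by additivity. For a map $w:\{1,\dots,k\}\to\{1,\dots,n\}$, the coefficient of $D(A_{w(1)},\dots,A_{w(k)})$ is $\sum_T(-1)^{\#T-1}$, summed over the sets $T$ which contain the image of $w$. This vanishes unless $w$ is onto. Hence

$$I_n(A_1,\dots,A_n)=(-1)^{n-1}\sum_{w\ \text{onto}}D(A_{w(1)},\dots,A_{w(k)}), \tag{5}$$

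which is zero for $n>k$.

Conversely, Lemma 2 of [2], applied to single histories, reads

$$\mu(A)=\sum_{\emptyset\ne X\subseteq A}(-1)^{\#X-1}I_{\#X}(X),$$

where the arguments of $I_{\#X}(X)$ are the points of $X$. By Lemma 1 of [2], $I_{k+1}=0$ makes all higher interference terms vanish. So only sets with $\#X\le k$ contribute. For each such $X$, choose one $k$-tuple whose set of components is $X$, and give it the entry $(-1)^{\#X-1}I_{\#X}(X)$. Set all other entries to zero. The resulting functional has measure $\mu$. ∎

Finally, let the functionals be defined on arbitrary algebras of sets and be finitely additive in each slot. Composites are defined on the algebra generated by rectangles. The restrictions of the members of a theory to finite subalgebras form a theory in the finite sense, with atoms as histories. Any finite collection of simple functions is measurable in one such subalgebra. The Pairing Theorem therefore holds in this setting too, with (1) required for simple functions.

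## References

1. R. D. Sorkin, "Quantum mechanics as quantum measure theory," *Mod. Phys. Lett. A* **9**, 3119 (1994).
2. R. B. Salgado, "Some identities for the quantum measure and its generalizations," arXiv:gr-qc/9903015.
3. C. Chryssomalakos and M. Durdevich, "Higher order measures, generalized quantum mechanics and Hopf algebras," arXiv:quant-ph/0309092.
4. X. Martin, D. O'Connor and R. D. Sorkin, "The random walk in generalized quantum theory," *Phys. Rev. D* **71**, 024029 (2005).
5. P. Boës and M. Navascués, "Composing decoherence functionals," arXiv:1609.09723.
6. F. Dowker and H. Wilkes, "An argument for strong positivity of the decoherence functional," arXiv:2011.06120.
7. A. Müller-Hermes, D. Reeb and M. M. Wolf, "Positivity of linear maps under tensor powers," *J. Math. Phys.* **57**, 015202 (2016).
8. H. Hatami, "Graph norms and Sidorenko's conjecture," *Israel J. Math.* **175**, 125 (2010).
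9. O. Antolín Camarena, E. Csóka, T. Hubai, G. Lippner and L. Lovász, "Positive graphs," *European J. Combin.* **52**, 290 (2016).
10. M.-D. Choi, "Completely positive linear maps on complex matrices," *Linear Algebra Appl.* **10**, 285 (1975).
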